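\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{TheoremOne}{Theorem 1}
\newtheorem*{TheoremTwo}{Theorem 2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\m}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\textsc{#1}}\par\nopagebreak\smallskip\noindent\ignorespaces}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Goldmakher's mimicry theorem]{A short proof of Goldmakher's theorem on multiplicative mimicry}
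\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldmakher proved that a logarithmically weighted exponential sum with bounded, completely multiplicative coefficients can be large only when the coefficients mimic a twisted Dirichlet character of small conductor. We give a short proof which uses only textbook results and yields the best possible exponent in the error term. We also recover the precise form of the theorem, and the resulting bound on character sums of odd order.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Montgomery and Vaughan \cite{MV77} and of Granville and Soundararajan \cite{GS07}, long character sums have been studied through exponential sums with multiplicative coefficients. Let $\F$ be the set of completely multiplicative functions with values in the closed unit disc $\U$, let $\s(y)$ be the set of positive integers with no prime factor exceeding $y$, and write $e(\theta)=e^{2\pi i\theta}$. The sums in question are
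\[
S(x,\alpha):=\sum_{\substack{n\le x\\ n\in\s(y)}}\frac{f(n)}{n}\,e(n\alpha)\qquad(f\in\F,\ \alpha\in\R).
\]
Trivially $S(x,\alpha)\ll\log y$. The main theorem of Goldmakher's paper \cite{Go} saves a power of $\log y$ unless $f(n)$ resembles $\psi(n)n^{it}$ for a character $\psi$ of small conductor. Resemblance is measured by
\[
\D(f_1,f_2;y)^2:=\sum_{p\le y}\frac{1-\re f_1(p)\overline{f_2(p)}}{p},
\qquad
\m(f;y,T):=\min_{|t|\le T}\D\bigl(f(n),n^{it};y\bigr)^2 .
\]
We count the constant function $1$ as the primitive character of conductor $1$.

\begin{TheoremOne}
Let $x\ge2$, $y\ge16$, $\alpha\in\R$ and $f\in\F$. Among the primitive characters of conductor less than $\log y$, let $\xi$ be one for which $\m(f\overline\xi;y,\log^2y)$ is least. Then
\[
S(x,\alpha)\ll(\log y)\,e^{-\m(f\overline\xi;\,y,\,\log^2y)}+(\log y)^{1/2+o(1)} .
\]
\end{TheoremOne}

Throughout the paper, implied constants are absolute unless a subscript says otherwise, and $o(1)$ tends to $0$ as $y\to\infty$, uniformly in all other parameters.

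\medskip\noindent\textsc{Remarks}:
\begin{description}
\item[(\emph{i})] Theorem 1 of \cite{Go} is this statement with $2/3$ in place of $1/2$. The exponent $1/2$ cannot be lowered; see Section \ref{SectMain}.
\item[(\emph{ii})] Goldmakher also gives a version which tracks the dependence on $\alpha$. We prove it as Theorem \ref{Precise}.
\end{description}

The proof in \cite{Go} rests on three substantial results: the minor arc estimate of Montgomery and Vaughan \cite{MV77}, their logarithmic version \cite{MV01} of Hal\'asz's theorem \cite{Ha}, and the repulsion estimates of Balog, Granville and Soundararajan \cite{BGS}. We quote none of these. Apart from elementary facts such as Mertens' estimates and the size of Gauss sums, our proof of Theorem 1 needs only the Brun--Titchmarsh inequality and Plancherel's formula.

The simplification comes from one easy inequality, Lemma \ref{Key}, which bounds a sum against a function of period $r$ by an average over the dilates of that function. For $r=1$ it gives the Hal\'asz-type bound that we need. For general $r$ it lets us dispose of all but three characters modulo $r$ with Parseval's identity. The original proof adds up these characters with the triangle inequality, which leaves an error of size about $\sqrt r$, and so it must pass to a nearly sharp minor arc estimate as soon as $r>\log y$. Our argument works for all $r\le\exp((\log y)^{o(1)})$. Beyond that range one can afford to lose any power of $\log y$, and the Cauchy--Schwarz inequality takes the place of \cite{MV77}.

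The principle of removing a few characters and treating the others in mean square is not new. It underlies the work of Granville, Harper and Soundararajan \cite{GHS} on arithmetic progressions, which has precursors in work of Elliott and in \cite{BGS}. It was applied to exponential sums by de la Bret\`eche and Granville \cite{BG}, and with logarithmic weights by Granville and Lamzouri \cite{GL}, who obtain asymptotic formulae on the major arcs and also reprove the bound of \cite{MV77} for large denominators; see also Gou \cite{Gou}. The argument closest to ours is Proposition 7 of Dong and Wang \cite{DW}, on characters of odd order. They remove one character and observe, as we do, that the periodic function which remains is bounded. They then smooth the cutoff, pass to Euler products, and apply Parseval's identity and the Brun--Titchmarsh inequality to the logarithms of these products. They rely on \cite{MV77}, through \cite[Lemma 4.1]{Go}, to reach rational $\alpha$, and on \cite{MV01} for their Hal\'asz-type bound. What is offered here is an arrangement of these ideas in which the smoothing, the comparison of Euler products and both quoted theorems become unnecessary.

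Goldmakher's application to character sums follows with little extra work.

\begin{TheoremTwo}
Let $\chi\pmod q$ be a primitive character of odd order $g\ge3$, and put $\delta_g=1-\frac g\pi\sin\frac\pi g$. Take $Q=q$, or $Q=\log q$ if the Generalized Riemann Hypothesis is assumed. Then, as $q\to\infty$,
\[
\max_{u}\Bigl|\sum_{n\le u}\chi(n)\Bigr|\ll\sqrt q\,(\log Q)^{1-\delta_g+o(1)} .
\]
\end{TheoremTwo}

This is Theorem 2 of \cite{Go}. The factor $(\log Q)^{o(1)}$ has since been made much more precise \cite{LM,Ma,DW}. We do not treat these refinements, or the lower bound in Theorem 3 of \cite{Go}.

\section{The precise theorem and the steps of its proof}
\label{SectSteps}

Put
\[
\LL:=\log y,\qquad
H(\psi):=\LL\,e^{-\m(f\overline\psi;\,y,\,\LL^2)},\qquad
M:=\exp\exp\Bigl(\frac{\log\LL}{\log\log\LL}\Bigr).
\]
Note that $H(\psi)\le\LL$. Dirichlet's approximation theorem provides integers $b$ and $r$ with
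\begin{equation}\label{Dirichlet}
1\le r\le M,\qquad (b,r)=1,\qquad |r\alpha-b|\le 1/M .
\end{equation}
The following statement contains Theorem 2.1 of \cite{Go}.

\begin{theorem}\label{Precise}
In the setting of Theorem 1, let $m$ be the conductor of $\xi$, and let $b/r$ be any fraction satisfying \eqref{Dirichlet}.

\emph{(I)} If $r\ge\LL$, then $S(x,\alpha)\ll\LL^{1/2+o(1)}$.

\emph{(II)} If $r<\LL$ and $m\nmid r$, then $S(x,\alpha)\ll r^{-1/2}\LL^{2/3+o(1)}+\LL^{1/2+o(1)}$.

\emph{(III)} If $r<\LL$ and $m\mid r$, then
\[
S(x,\alpha)\ll\frac{\sqrt m}{\varphi(m)}H(\xi)+r^{-1/2}\LL^{2/3+o(1)}+\LL^{1/2+o(1)} .
\]
\end{theorem}

The theorems are trivial for bounded $y$, so we assume that $y$ is large. All we use about $M$ is that
\begin{equation}\label{SizeM}
M\ge\LL^{10}\qquad\text{and}\qquad\log M=\LL^{o(1)} .
\end{equation}
In particular $r/\varphi(r)\ll\log 2r\le\LL^{o(1)}$. Neither $S(x,\alpha)$ nor $H(\psi)$ involves primes greater than $y$, so \emph{from now on we assume that $f(p)=0$ for $p>y$}, and omit the condition $n\in\s(y)$.

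\step{Step 1: Passing to a rational point}
The first step is a crude form of \cite[Lemma 6.2]{GS07} and \cite[Lemma 4.1]{Go}, proved in Section \ref{SectRational}.

\begin{lemma}\label{ToRational}
Suppose that \eqref{Dirichlet} holds, and let $N=\min\{x,\ \exp(\LL^2),\ |r\alpha-b|^{-1}\}$, with $0^{-1}=\infty$. Then
\[
S(x,\alpha)=S(N,b/r)+O\bigl((\log M)(\log\LL)\bigr).
\]
\end{lemma}

\step{Step 2: Averaging over dilates}
Write $\E_a$ for the average over the reduced residue classes $a\pmod r$. Given $h:\Z\to\U$ of period $r$, set
\[
W_a(u):=\sum_{n\le u}\frac{f(n)}{n}\,h(an).
\]

\begin{lemma}\label{Key}
If $(b,r)=1$ and $x\ge2$, then
\[
\sum_{n\le x}\frac{f(n)}{n}\,h(bn)\log n\ll\int_1^x\E_a|W_a(u)|\,\frac{du}{u}+(\log 2r)(\log x).
\]
\end{lemma}

In Section \ref{SectAverage} we prove this and draw two consequences.

\begin{corollary}\label{MaxMean}
If $(b,r)=1$ and $x\ge2$, then
\[
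W_b(x)\ll(\log\log4x)\Bigl(\log2r+\max_{u\le x}\E_a|W_a(u)|\Bigr).
\]
\end{corollary}

\begin{corollary}\label{Halasz}
For every character $\psi$ and every $x>0$,
\[
\sum_{n\le x}\frac{f(n)\overline\psi(n)}{n}\ll1+H(\psi).
\]
\end{corollary}

The second of these is a form of \cite[Corollary 2.5]{Go}.

\step{Step 3: Removing three characters}
Let $\X$ be the set of primitive characters $\psi$ whose conductor $m_\psi$ divides $r$. Their restrictions to $(\Z/r\Z)^*$ are exactly the $\varphi(r)$ characters of that group. Let $\X_0$ consist of the three members of $\X$ with the largest values of $H(\psi)$, ties being broken arbitrarily; if $\varphi(r)\le3$, take $\X_0=\X$. For $\psi\in\X$ define
\[
c_\psi(n):=\E_a\,\psi(a)\,e(an/r),\qquad C_\psi(u):=\sum_{n\le u}\frac{f(n)}{n}\,c_\psi(n).
\]

\begin{prop}\label{Expansion}
Let $r\le M$ and $(b,r)=1$. For all $\psi\in\X$ and $u\ge1$,
\begin{equation}\label{CoeffBound}
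C_\psi(u)\ll\frac{m_\psi}{\varphi(m_\psi)\sqrt r}\,\bigl(1+H(\psi)\bigr),
\end{equation}
and for $2\le N\le\exp(\LL^2)$,
\begin{equation}\label{ThreeTerms}
S(N,b/r)=\sum_{\psi\in\X_0}\overline\psi(b)\,C_\psi(N)+O\bigl(\LL^{1/2+o(1)}\bigr).
\end{equation}
\end{prop}

This is proved in Section \ref{SectThree}. With Lemma \ref{ToRational} it gives Theorem 1 and part (I) of Theorem \ref{Precise} at once. Parts (II) and (III), and Theorem 2, each need one trigonometric inequality in addition, together with the classical lower bound for $L(s,\chi)$. These deductions occupy Sections \ref{SectMain} and \ref{SectOdd}.

\section{Passing to a rational point: proof of Lemma \ref{ToRational}}
\label{SectRational}

By Mertens' estimates,
\[
\sum_{n\in\s(y)}\frac{\log n}{n}=\prod_{p\le y}\Bigl(1-\frac1p\Bigr)^{-1}\sum_{p\le y}\frac{\log p}{p-1}\ll\LL^2 .
\]
So the terms with $n>\exp(\LL^2)$ contribute $O(1)$, and we may assume that $x\le\exp(\LL^2)$. Since $e(n\alpha)-e(nb/r)\ll n/N$, we have $S(N,\alpha)=S(N,b/r)+O(1)$. The terms with $N<n\le NM$ contribute $O(\log M)$.

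It remains to treat $NM<n\le x$. If this range is not empty, then $|r\alpha-b|=1/N$ and $N\ge M\ge r$. As in \cite{GS07,Go}, take a second reduced fraction $a/q$ with $1\le q\le2N$ and $|q\alpha-a|\le1/(2N)$. It differs from $b/r$, so
\[
1\le|q(r\alpha-b)-r(q\alpha-a)|\le\frac qN+\frac12,
\]
whence $q\ge N/2$. For any $X\in[NM,x]$ we therefore have
\[
M/2\le q\le 2X/M\qquad\text{and}\qquad|\alpha-a/q|\le1/q^2 .
\]

As at the start of \cite{MV77}, the identity $\log n=\sum_{d\mid n}\Lambda(d)$ gives
\begin{equation}\label{Bilinear}
\sum_{n\le X}f(n)e(n\alpha)\log n=\sum_{d\le X}\Lambda(d)f(d)\,U_d,\qquad U_d:=\sum_{\ell\le X/d}f(\ell)e(d\ell\alpha).
\end{equation}
Since $|U_d|\le X/d$, the terms with $d\le M$ or $d>X/M$ contribute $O(X\log M)$. Cover the other $d$ by $O(\log X)$ intervals $(D,2D]$ with $M\le D\le X/M$. On each we use Vinogradov's standard estimate. Expanding the square and summing the geometric series in $d$, with $\|\cdot\|$ the distance to the nearest integer, we get
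\begin{align*}
\sum_{D<d\le2D}|U_d|^2
&\ll\frac XD\sum_{0\le j\le X/D}\min\Bigl(D,\frac1{\|j\alpha\|}\Bigr)\\
&\ll\frac XD\Bigl(\frac X{Dq}+1\Bigr)(D+q\log q)\ll\frac{X^2\log X}{DM}.
\end{align*}
The second inequality holds because the points $j\alpha$ are $1/(2q)$-separated modulo $1$ when $j$ runs over an interval of length $q/2$. By Cauchy--Schwarz and $\Lambda(d)\le\log X$, all these intervals together contribute $\ll X(\log X)^{5/2}M^{-1/2}$, which is at most $X$ by \eqref{SizeM}.

Thus the sum \eqref{Bilinear} is $O(X\log M)$. Partial summation against $1/(n\log n)$ shows that the terms $NM<n\le x$ of $S(x,\alpha)$ contribute $\ll(\log M)(\log\log x)\ll(\log M)(\log\LL)$. \qed

\section{Averaging over dilates: proofs of Lemma \ref{Key} and its corollaries}
\label{SectAverage}

We use the Brun--Titchmarsh inequality \cite[Theorem 3.9]{MVbook} in the form
\begin{equation}\label{BT}
\sum_{\substack{z<p\le2z\\ p\equiv a\ (\mathrm{mod}\ r)}}\log p\ll\frac z{\varphi(r)}\qquad\bigl(z\ge r^2,\ (a,r)=1\bigr).
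\end{equation}

\begin{proof}[Proof of Lemma \ref{Key}]
Since $\log n=\sum_{d\mid n}\Lambda(d)$, the sum to be estimated equals
\[
\sum_{d\le x}\frac{\Lambda(d)f(d)}{d}\,W_{bd}(x/d).
\]
Trivially $W_{bd}(x/d)\ll\log x$, so the proper prime powers and the primes up to $2r^2$ contribute $O((\log2r)(\log x))$. For each remaining prime $p$ write $1/p=\int_{p/2}^pz^{-2}\,dz$, and note that $W_{bp}(x/p)=W_{bp}(x/z)+O(1)$ for $p/2\le z\le p$. These primes, if there are any, therefore contribute at most
\[
\int_{r^2}^x\sum_{z<p\le2z}(\log p)\,|W_{bp}(x/z)|\,\frac{dz}{z^2}+O(\log x).
\]
Here $bp$ is coprime to $r$, and $W_{bp}$ depends only on its class modulo $r$. By \eqref{BT} the sum over $p$ is $\ll z\,\E_a|W_a(x/z)|$. Now substitute $u=x/z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MaxMean}]
Let $T(x)$ be the sum in Lemma \ref{Key}, and let $B=\log2r+\max_{u\le x}\E_a|W_a(u)|$. The lemma gives $T(u)\ll B\log u$ for $2\le u\le x$. By partial summation,
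\[
W_b(x)=f(1)h(b)+\frac{T(x)}{\log x}+\int_2^x\frac{T(u)}{u\log^2u}\,du\ll B\log\log4x .\qedhere
\]
\end{proof}

In the next proof, the use of Plancherel's formula follows \cite{Ha,MV01}, and the use of the Poisson kernel follows \cite{GS03}.

\begin{proof}[Proof of Corollary \ref{Halasz}]
Replacing $f$ by $f\overline\psi$, we may take $\psi=1$. We may also assume that $x\ge3$. Put
\[
W(u)=\sum_{n\le u}\frac{f(n)}n,\quad F(s)=\sum_{n\ge1}\frac{f(n)}{n^s},\quad\sigma=\frac1{\log x},\quad P_\sigma(t)=\frac{\sigma}{\pi(\sigma^2+t^2)} .
\]
The series $F(s)$ converges absolutely for $\re s>0$, as $f$ is supported on $\s(y)$. Lemma \ref{Key} with $r=1$ and $h=1$ gives
\[
W(x)\log x=\sum_{n\le x}\frac{f(n)}n\log n+\int_1^xW(u)\,\frac{du}u\ll\log x+\int_1^x|W(u)|\,\frac{du}u .
\]
We have $\int_1^\infty W(u)u^{-1-s}\,du=F(1+s)/s$ for $\re s>0$, so Cauchy--Schwarz and Plancherel's formula yield
\[
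|W(x)|^2\ll1+\sigma\int_1^\infty\frac{|W(u)|^2}{u^{1+2\sigma}}\,du=1+\frac12\int_\R|F(1+\sigma+it)|^2P_\sigma(t)\,dt .
\]
The kernel $P_\sigma$ is the probability density with Fourier transform $e^{-\sigma|\cdot|}$. Hence $F(1+\sigma+it)=\int_\R F(1+it+iv)P_\sigma(v)\,dv$, and $P_\sigma*P_\sigma=P_{2\sigma}$. By Cauchy--Schwarz again,
\[
|W(x)|^2\ll1+\int_\R|F(1+it)|^2P_{2\sigma}(t)\,dt .
\]
The Euler product shows that $|F(1+it)|\asymp\LL\exp(-\D(f(n),n^{it};y)^2)$. This is $O(H(1))$ for $|t|\le\LL^2$. It is $O(\LL)$ on the set $|t|>\LL^2$, to which $P_{2\sigma}$ gives mass $O(\LL^{-2})$. Thus $|W(x)|^2\ll1+H(1)^2$.
\end{proof}

\section{Removing three characters: proof of Proposition \ref{Expansion}}
\label{SectThree}

\subsection{The size of one coefficient}
We first prove \eqref{CoeffBound}; in this subsection $m=m_\psi$. Write $n/r=\ell/s$ in lowest terms, so that $s\mid r$. Then $e(an/r)$ depends only on $a$ modulo $s$. Hence $c_\psi(n)=0$ unless $m\mid s$, and in that case
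\[
c_\psi(n)=\frac{\overline\psi(\ell)\,\tau_s}{\varphi(s)},\qquad\tau_s:=\sum_{a\in(\Z/s\Z)^*}\psi(a)e(a/s).
\]
This Gauss sum satisfies $|\tau_s|\le\sqrt m$ \cite[Theorems 9.7 and 9.10]{MVbook}. Putting $s=mj$, we obtain the coefficient of $\overline\psi(b)$ in what \cite{Go} calls the Granville--Soundararajan identity:
\[
C_\psi(u)=\sum_{j\mid r/m}\frac{mj}{r}\,f\Bigl(\frac r{mj}\Bigr)\frac{\tau_{mj}}{\varphi(mj)}\sum_{\substack{\ell\le umj/r\\(\ell,j)=1}}\frac{f(\ell)\overline\psi(\ell)}{\ell}.
\]
Detect the condition $(\ell,j)=1$ with the M\"obius function. As $\sum_{d\mid j}\mu(d)^2/d\le j/\varphi(j)$, Corollary \ref{Halasz} bounds the inner sum by $O\bigl((1+H(\psi))\,j/\varphi(j)\bigr)$. Since $\varphi(mj)\ge\varphi(m)\varphi(j)$, it follows that
\[
C_\psi(u)\ll\bigl(1+H(\psi)\bigr)\frac{\sqrt m}{\varphi(m)}\cdot\frac mr\sum_{j\mid r/m}\Bigl(\frac j{\varphi(j)}\Bigr)^2 .
\]
The last sum is $\ll\sqrt{r/m}$ by the divisor bound, and \eqref{CoeffBound} follows.

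\subsection{Only three characters can be large}
For any character $\chi\pmod q$, the Euler product and Mertens' estimates give
\begin{equation}\label{LogL}
\re\sum_{p\le y}\frac{\chi(p)}{p^{1+it}}=\log\bigl|L(1+1/\LL+it,\chi)\bigr|+O(1).
\end{equation}
If $\chi$ is nonprincipal, this value of the $L$-function is $\ll\log(q(2+|t|))$: bound the first $q(2+|t|)$ terms of the series trivially and the rest by partial summation. So by \eqref{SizeM},
\begin{equation}\label{Upper}
\re\sum_{p\le y}\frac{\chi(p)}{p^{1+it}}\le o(\log\LL)\qquad(\chi\text{ nonprincipal},\ q\le M^2,\ |t|\le M).
\end{equation}

For each primitive $\psi$, choose $t_\psi\in[-\LL^2,\LL^2]$ attaining the minimum in the definition of $H(\psi)$, and set $z_\psi(p)=\overline\psi(p)p^{-it_\psi}$. Then
\begin{equation}\label{LogH}
\log H(\psi)=\re\sum_{p\le y}\frac{f(p)z_\psi(p)}p+O(1).
\end{equation}
We now use the Cauchy--Schwarz argument of \cite{GS07,BGS}. If $\psi_1,\dots,\psi_4\in\X$ are distinct, then
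\begin{align*}
\sum_{i=1}^4\log H(\psi_i)
&\le\biggl(\sum_{p\le y}\frac1p\biggr)^{1/2}\biggl(\sum_{p\le y}\frac1p\Bigl|\sum_{i=1}^4z_{\psi_i}(p)\Bigr|^2\biggr)^{1/2}+O(1)\\
&\le(2+o(1))\log\LL .
\end{align*}
Indeed, when the square is expanded, each of the four diagonal terms contributes at most $\log\LL+O(1)$, and \eqref{Upper} applies to the others. By the definition of $\X_0$ we conclude that
\begin{equation}\label{Fourth}
H(\psi)\le\LL^{1/2+o(1)}\qquad(\psi\in\X\setminus\X_0).
\end{equation}

\subsection{The remaining characters}
We have $|c_\psi(n)|\le1$, and $\sum_{\psi\in\X}c_\psi(n)=e(n/r)$ by orthogonality. So the formula
\[
4h(n)=e(n/r)-\sum_{\psi\in\X_0}c_\psi(n)=\sum_{\psi\in\X\setminus\X_0}c_\psi(n)
\]
defines a function $h:\Z\to\U$ of period $r$. For $(a,r)=1$ we have $c_\psi(an)=\overline\psi(a)c_\psi(n)$, and therefore
\[
4W_a(u)=S(u,a/r)-\sum_{\psi\in\X_0}\overline\psi(a)C_\psi(u)=\sum_{\psi\in\X\setminus\X_0}\overline\psi(a)C_\psi(u).
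\]
By Parseval's identity, \eqref{CoeffBound}, \eqref{Fourth} and $m_\psi/\varphi(m_\psi)\le r/\varphi(r)$,
\[
16\,\bigl(\E_a|W_a(u)|\bigr)^2\le\sum_{\psi\in\X\setminus\X_0}|C_\psi(u)|^2\ll\varphi(r)\cdot\frac r{\varphi(r)^2}\,\LL^{1+o(1)}\ll\LL^{1+o(1)} .
\]
Corollary \ref{MaxMean} now gives $W_b(N)\ll\LL^{1/2+o(1)}$, which is \eqref{ThreeTerms}. \qed

\section{Exponential sums: proofs of Theorems 1 and \ref{Precise}}
\label{SectMain}

Lemma \ref{ToRational} and Proposition \ref{Expansion} show that, whenever \eqref{Dirichlet} holds,
\begin{equation}\label{Master}
S(x,\alpha)\ll\max_{\psi\in\X}\frac{m_\psi}{\varphi(m_\psi)\sqrt r}\,H(\psi)+\LL^{1/2+o(1)} .
\end{equation}
The coefficient of $H(\psi)$ is at most $r^{-1/2}\LL^{o(1)}$. It is also at most $\sqrt{m_\psi}/\varphi(m_\psi)$, which is bounded.

\begin{proof}[Proof of Theorem 1 and of Theorem \ref{Precise}\,\textup{(I)}]
If $r\ge\LL$, then \eqref{Master} and $H(\psi)\le\LL$ give $S(x,\alpha)\ll\LL^{1/2+o(1)}$. If $r<\LL$, then every $\psi\in\X$ has conductor less than $\LL$. Hence $H(\psi)\le H(\xi)$, and $S(x,\alpha)\ll H(\xi)+\LL^{1/2+o(1)}$.
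\end{proof}

\noindent\textsc{Remark}:
To see that the exponent $1/2$ is optimal, let $r\in[\LL,2\LL]$ be prime, and let $f$ agree on $\s(y)$ with a nonprincipal character $\chi\pmod r$. Then $H(\xi)\le\LL^{o(1)}$ by \eqref{Upper} and \eqref{LogH}, whereas
\[
\max_a|S(y,a/r)|\ge\bigl|\E_a\,\chi(a)S(y,a/r)\bigr|=\frac{\sqrt r}{r-1}\sum_{n\le y,\ r\nmid n}\frac1n\gg\LL^{1/2}.
\]

\medskip
So far nothing has been used about zeros of $L$-functions. For the remaining results we need the classical bound
\[
|L(\sigma+it,\chi)|\gg_\epsilon\bigl(q(2+|t|)\bigr)^{-\epsilon}\qquad(\sigma>1,\ \epsilon>0),
\]
valid for every character $\chi\pmod q$, principal or not. It follows from the standard zero-free region and Siegel's theorem \cite[Theorems 6.7 and 11.4, Corollary 11.15]{MVbook}. With \eqref{LogL} it gives
\begin{equation}\label{Lower}
\re\sum_{p\le y}\frac{\chi(p)}{p^{1+it}}\ge-o(\log\LL)\qquad(q\le\LL^3,\ |t|\le\LL^3).
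\end{equation}

\begin{proof}[Proof of Theorem \ref{Precise}\,\textup{(II)} and \textup{(III)}]
By \eqref{Master} it suffices to show that $H(\psi)\le\LL^{2/3+o(1)}$ for every primitive $\psi\ne\xi$ of conductor less than $\LL$. This estimate is due to Balog, Granville and Soundararajan \cite{BGS}; here is a direct proof. If $z=0$ or $|z|=1$, then
\[
|1+z|\le\tfrac43+\tfrac79\re z-\tfrac19\re z^2 .
\]
Indeed, when $|z|=1$ and $v=|1+z|\in[0,2]$, the right side exceeds the left by $\frac1{18}(v-1)^2(2-v)(v+4)$. Put $z_p=z_\psi(p)\overline{z_\xi(p)}$. Both factors have modulus $0$ or $1$, so $|z_\psi(p)+z_\xi(p)|\le|1+z_p|$. Since $H(\psi)\le H(\xi)$, \eqref{LogH} gives
\[
2\log H(\psi)\le\sum_{p\le y}\frac{|1+z_p|}p+O(1)\le\Bigl(\frac43+o(1)\Bigr)\log\LL,
\]
where we applied \eqref{Upper} to $\re\sum z_p/p$ and \eqref{Lower} to $\re\sum z_p^2/p$.
\end{proof}

\section{Characters of odd order: proof of Theorem 2}
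\label{SectOdd}

We may assume that $q$ is large. A character of odd order is even, so P\'olya's Fourier expansion \cite[\S9.4]{MVbook} gives, with $\alpha=u/q$,
\[
\Bigl|\sum_{n\le u}\chi(n)\Bigr|=\frac{\sqrt q}{2\pi}\,\Bigl|\sum_{n\le q}\frac{\overline\chi(n)}n\bigl(e(n\alpha)-e(-n\alpha)\bigr)\Bigr|+O(\log q).
\]
Take $y=q$ in the unconditional case and $y=(\log q)^{12}$ in the conditional one, and let $f$ agree with $\overline\chi$ on $\s(y)$. The last sum is then $S(q,\alpha)-S(q,-\alpha)+O(1)$. This is trivial for $y=q$. In the conditional case we quote, as \cite{Go} does, a result of Granville and Soundararajan \cite[Proposition 2.3 and Lemma 5.2]{GS07}: under the Generalized Riemann Hypothesis, uniformly in $\theta$,
\[
\sum_{\substack{n\le q\\ n\notin\s(y)}}\frac{\overline\chi(n)}n\,e(n\theta)\ll y^{-1/6}(\log q)^2 .
\]

Apply Lemma \ref{ToRational} and \eqref{ThreeTerms} to $(\alpha,b)$ and to $(-\alpha,-b)$. The quantities $r$, $N$, $\X_0$ and $C_\psi(N)$ are the same in both cases, so the even characters cancel in the difference. Thus \eqref{Master} holds for $S(q,\alpha)-S(q,-\alpha)$ with the maximum restricted to odd $\psi$. As $1-\delta_g>1/2$, the case $r\ge\LL$ is settled as before, and it remains to prove that
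\begin{equation}\label{OddBound}
H(\psi)\le\LL^{1-\delta_g+o(1)}\qquad(\psi\text{ odd and primitive},\ m_\psi<\LL).
\end{equation}

For $|z|=1$ we have
\[
\max_{w^g=1}\re(wz)=(1-\delta_g)\biggl(1+2\sum_{j\ge1}\frac{(-1)^{j-1}}{j^2g^2-1}\re z^{jg}\biggr).
\]
This is the Fourier series of the function of period $2\pi/g$ which equals $\cos\theta$ for $|\theta|\le\pi/g$; it is also used in \cite[\S2]{DW}. The right side is positive both for $|z|=1$ and for $z=0$. Its value at $z=z_\psi(p)$ is therefore an upper bound for $\re f(p)z_\psi(p)$ at every prime $p\le y$. Insert this bound into \eqref{LogH}.

The terms with $jg>\LL$ contribute $O((\log\LL)/\LL)$. Suppose that $jg\le\LL$. If $j$ is odd, its coefficient is positive, and $\psi^{jg}$ is odd and hence nonprincipal, so we may apply \eqref{Upper}. If $j$ is even, its coefficient is negative, and we apply \eqref{Lower}. The coefficients are absolutely summable, uniformly in $g$, so $\log H(\psi)\le(1-\delta_g+o(1))\log\LL$. This proves \eqref{OddBound}, and Theorem 2 follows because $\LL\asymp\log Q$. \qed

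\begin{thebibliography}{99}

\bibitem{BGS} A. Balog, A. Granville and K. Soundararajan, \emph{Multiplicative functions in arithmetic progressions}, Ann. Math. Qu\'ebec \textbf{37} (2013), 3--30.

\bibitem{BG} R. de la Bret\`eche and A. Granville, \emph{Exponential sums with multiplicative coefficients and applications}, Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:2103.16648.

\bibitem{DW} Z. Dong and R. Wang, \emph{Explicit bounds for odd order character sums}, arXiv:2612.28150.

\bibitem{Go} L. Goldmakher, \emph{Multiplicative mimicry and improvements to the P\'olya--Vinogradov inequality}, Algebra Number Theory \textbf{6} (2012), 123--163; arXiv:0911.5547.

\bibitem{Gou} H. Gou, \emph{Logarithmic exponential sums with multiplicative coefficients}, arXiv:2610.22081.

\bibitem{GHS} A. Granville, A. J. Harper and K. Soundararajan, \emph{A new proof of Hal\'asz's theorem, and its consequences}, Compos. Math. \textbf{155} (2019), 126--163.

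\bibitem{GL} A. Granville and Y. Lamzouri, \emph{Large values of exponential sums with multiplicative coefficients}, arXiv:2604.02306.

\bibitem{GS03} A. Granville and K. Soundararajan, \emph{Decay of mean values of multiplicative functions}, Canad. J. Math. \textbf{55} (2003), 1191--1230.

\bibitem{GS07} A. Granville and K. Soundararajan, \emph{Large character sums: pretentious characters and the P\'olya--Vinogradov theorem}, J. Amer. Math. Soc. \textbf{20} (2007), 357--384.

\bibitem{Ha} G. Hal\'asz, \emph{\"Uber die Mittelwerte multiplikativer zahlentheoretischer Funktionen}, Acta Math. Acad. Sci. Hungar. \textbf{19} (1968), 365--403.

\bibitem{LM} Y. Lamzouri and A. P. Mangerel, \emph{Large odd order character sums and improvements of the P\'olya--Vinogradov inequality}, Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:1701.01042.

\bibitem{Ma} A. P. Mangerel, \emph{Sharp bounds for maximal sums of odd order Dirichlet characters}, arXiv:2505.07651.

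\bibitem{MV77} H. L. Montgomery and R. C. Vaughan, \emph{Exponential sums with multiplicative coefficients}, Invent. Math. \textbf{43} (1977), 69--82.

\bibitem{MV01} H. L. Montgomery and R. C. Vaughan, \emph{Mean values of multiplicative functions}, Period. Math. Hungar. \textbf{43} (2001), 199--214.

\bibitem{MVbook} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\end{thebibliography}

\end{document}
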